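\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tens}{\otimes}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title[Semi-classical calculi and the highest root]{\rm\large
BICOVARIANT SEMI-CLASSICAL CALCULI AND THE HIGHEST ROOT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Beggs-Majid classification of compatible
bicovariant preconnections on a quasitriangular Poisson-Lie group with
simple Lie algebra: the moduli space is a line for $sl_n$, $n>2$, and a
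point otherwise. Kostant's theorem and the table of exponents are
replaced by an evaluation on two root vectors and one inequality for
unit vectors. The canonical preconnection, its curvature and all three
super Jacobi identities are read off from a single bracket on
differential forms. We also show that no preconnection in the $sl_n$
family other than the canonical one can be flat.
\end{abstract}

\maketitle

\section{Introduction}

When the functions on a manifold are deformed to a noncommutative
algebra, the first order term of the commutator is a Poisson bracket. If
the differential forms are deformed too, then the commutator of a
function with a 1-form supplies a second piece of data. Beggs and Majid
\cite{BM} call it a compatible preconnection, and its curvature
obstructs associativity of the deformed calculus. On a Poisson-Lie group
one wants the preconnections that are bicovariant, since these are the
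possible semiclassical limits of bicovariant calculi of classical
dimension on the quantum group.

The main theorem of \cite{BM} finds them all when the Lie bialgebra
$\cg$ is quasitriangular and simple. It says that there is a canonical
compatible bicovariant preconnection, and that it is the only one unless
$\cg=sl_n$, $n>2$, in which case there is a 1-parameter family given by
the split cubic Casimir \cite[Theorem~4.20]{BM}. The canonical
preconnection exists for every quasitriangular $\cg$. For semisimple
$\cg$ it is flat exactly when $\cg$ is triangular, and then the three
super Jacobi obstructions $J_1,J_2,J_3$ vanish \cite[Theorem~4.18]{BM}.
We prove all of these statements from the definitions, as
Theorems~\ref{canonical} and~\ref{moduli}.

The original proof has a geometric and an algebraic half. The geometric
half converts each axiom and obstruction into a Lie algebra equation by
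calculating in the left trivialisation of $T^*G$, which for $J_2$ takes
several pages. The later treatment of preconnections in \cite{MT} builds
on the same reduction. In Section~2 we start instead from the canonical
solution, written with Lie derivatives on forms of all degrees. Any
other solution differs from it by an invariant tensor, and a three-line
computation gives $J_1,J_2,J_3$ together. The Lie derivative formula on
1-forms is obtained after the fact in \cite[Proposition~4.19]{BM}, and
is developed for general actions in \cite{BMtwist}. Boucetta \cite{Bou}
studies such connections for solutions of the classical Yang-Baxter
equation, and graded brackets on forms are treated in general by Hawkins
\cite{Haw}. Comparison with a reference connection is the standard
method for bi-invariant affine connections, see \cite[Section~2]{BB},
and we borrow it.

The algebraic half counts the copies of $\cg$ in ${\rm Sym}^2(\cg)$. In
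\cite{BM} this uses Kostant's decomposition of the polynomials on $\cg$
and his theorem on the degrees of the harmonic copies of $\cg$
\cite{Kos}, followed by the table of exponents of the simple Lie
algebras. The count itself is older. It underlies the classification of
flexible Lie-admissible algebras by Okubo and Myung \cite{OM} and
Benkart and Osborn \cite{BO}, and that of bi-invariant affine
connections by Laquer \cite{Laq}; for squares of other representations
see \cite{KW,LS}. In Section~3 we prove it with two short lemmas, which
need no invariant theory, character or multiplicity formula, or list of
simple Lie algebras. Both use classical devices. The first is evaluation
on a highest and a lowest weight vector, which is the easy half of the
multiplicity theorem of Parthasarathy, Ranga Rao and Varadarajan
\cite{PRV}. The second is the inequality that excludes cycles from
Dynkin diagrams \cite[\S11.4]{Hum}, taken in its case of equality. We
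never have to separate ${\rm Sym}^2(\cg)$ from $\cg\tens\cg$, because
the Lie bracket already accounts for one copy of $\cg$ in the latter.

Our contribution is thus the shorter route, rather than the theorem or
the individual devices. It does give one refinement. The $sl_n$ family
is noted in \cite{BM} to be curved generically, and in
Corollary~\ref{flat} we show that there are no exceptional nonzero
values of the parameter.

Our conventions are as follows. $G$ is a connected Lie group, functions
and forms are complex valued, and $\cg$ is the complexified Lie algebra.
We write $\lambda_g(h)=gh$ and $\rho_g(h)=hg$, and let
\[
X_v=\frac{\extd}{\extd t}\Big|_0\rho_{\exp tv}^*\ ,\qquad
Y_v=\frac{\extd}{\extd t}\Big|_0\lambda_{\exp tv}^*
\]
be the Lie derivatives along left and right invariant vector fields,
extended complex linearly in $v$. They are degree zero derivations of
$\Omega(G)$ commuting with $\extd$, and $v\mapsto X_v$, $v\mapsto -Y_v$
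are commuting representations of $\cg$. Also $X_v$ commutes with
$\lambda_g^*$ and $Y_v$ with $\rho_g^*$. On left invariant 1-forms,
identified with $\cg^*$, we have $Y_v=0$ and $X_v=\ad^*_v$, where
$(\ad_v^*\phi)(w)=\phi([w,v])$. For a basis $\{v_i\}$ of $\cg$ we write
$X_i=X_{v_i}$, $Y_i=Y_{v_i}$ and sum over repeated indices.

\section{Bicovariant preconnections on Poisson-Lie groups}

In this section $\cg$ is any quasitriangular Lie bialgebra. So we are
given $r\in\cg\tens\cg$ with antisymmetric part
$r_-=r_-^{ij}v_i\tens v_j$ and $\ad$-invariant symmetric part $r_+$,
such that
\[
[[r,r]]\equiv[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0\ .
\]
The triangular case is $r_+=0$. The Poisson bracket on $G$ is
\begin{equation}\label{poisson}
\{a,b\}=r_-^{ij}\big((X_ia)(X_jb)-(Y_ia)(Y_jb)\big)\ .
\end{equation}

\subsection{The semiclassical data}

We first recall from \cite{BM} what is to be classified.

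\begin{defin}
A {\em preconnection} is a bilinear map
$\gamma:C^\infty(G)\times\Omega^1(G)\to\Omega^1(G)$ with
\begin{equation}\label{pre}
\gamma(ab,\tau)=a\gamma(b,\tau)+b\gamma(a,\tau)\ ,\qquad
\gamma(a,b\tau)=b\gamma(a,\tau)+\{a,b\}\tau\ .
\end{equation}
It is {\em compatible} if
\begin{equation}\label{compat}
\gamma(a,\extd b)-\gamma(b,\extd a)=\extd\{a,b\}\ ,
\end{equation}
and {\em bicovariant} if for both $\sigma=\lambda$ and $\sigma=\rho$,
and all $g\in G$,
\begin{equation}\label{cov}
\sigma_g^*\gamma(a,\tau)-\gamma(\sigma_g^*a,\sigma_g^*\tau)
=\{\sigma_g^*a,\sigma_g^*\tau\}_g\ .
\end{equation}
Its {\em curvature} is
$R(a,b)\tau=\gamma(a,\gamma(b,\tau))-\gamma(b,\gamma(a,\tau))
-\gamma(\{a,b\},\tau)$.
\end{defin}

Here $\{\ ,\ \}_g$ is the bracket (\ref{poisson}) in the variable $g$.
This makes sense because, at a fixed $h\in G$, the value
$(\sigma_g^*\tau)(h)$ is a function of $g$ with values in the fixed
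vector space $T_h^*G$. Equation (\ref{cov}) says that the two coactions
respect commutators to first order. For $\sigma=\lambda$ it is the
defining condition of left invariance in \cite[Section~4.1]{BM}, before
trivialisation, and for $\sigma=\rho$ it is the right handed version. By
the {\em moduli space} we mean the set of compatible bicovariant
preconnections.

On forms of all degrees, the first order term of the super commutator is
a graded antisymmetric bracket which is a graded derivation in each
argument and obeys
\begin{equation}\label{dder}
\extd\{\xi,\eta\}=\{\extd\xi,\eta\}+(-1)^{|\xi|}\{\xi,\extd\eta\}\ .
\end{equation}
At most one such bracket extends (\ref{poisson}) and has
$\{a,\tau\}=\gamma(a,\tau)$. Indeed (\ref{dder}) forces
$\{\extd a,\extd b\}=\extd\gamma(a,\extd b)$, and functions and their
differentials generate all forms. The super Jacobi obstructions
$J_1,J_2,J_3$ of \cite[Section~2.2]{BM} are the values of
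\[
J(\xi,\eta,\zeta)=\{\xi,\{\eta,\zeta\}\}-\{\{\xi,\eta\},\zeta\}
-(-1)^{|\xi||\eta|}\{\eta,\{\xi,\zeta\}\}
\]
on $(a,b,\extd c)$, $(a,\extd b,\extd c)$ and
$(\extd a,\extd b,\extd c)$ respectively. Note that
$J(a,b,\tau)=R(a,b)\tau$.

\subsection{The canonical preconnection and the moduli space}

Formula (\ref{poisson}) makes sense on arbitrary forms. Thus we define
\begin{equation}\label{bracket}
\{\xi,\eta\}=B_X(\xi,\eta)-B_Y(\xi,\eta)\ ,
\end{equation}
\[
B_X(\xi,\eta)=r_-^{ij}X_i\xi\wedge X_j\eta\ ,\qquad
B_Y(\xi,\eta)=r_-^{ij}Y_i\xi\wedge Y_j\eta\ .
\]
This is graded antisymmetric because $r_-$ is antisymmetric. It is a
graded derivation in each argument and obeys (\ref{dder}) because
$X_i,Y_i$ are derivations commuting with $\extd$.

\begin{propos}\label{affine}
The map $\gamma_0(a,\tau)=\{a,\tau\}$ given by (\ref{bracket}) is a
compatible bicovariant preconnection. The moduli space consists of the
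maps
\[
\gamma_S(a,\tau)=\gamma_0(a,\tau)+S(\extd a,\tau)\ ,
\]
where $S:\cg^*\tens\cg^*\to\cg^*$ is symmetric and $\cg$-invariant,
extended to a bi-invariant tensor on $G$. Different $S$ give different
preconnections.
\end{propos}

\begin{proof}
The properties just listed include (\ref{pre}) and (\ref{compat}) for
$\gamma_0$. For (\ref{cov}), the derivatives of
$g\mapsto\lambda_g^*\xi$ along the curves $g\exp(tv)$ and $\exp(tv)g$
are $Y_v\lambda_g^*\xi$ and $\lambda_g^*Y_v\xi$ respectively. Those of
$g\mapsto\rho_g^*\xi$ are $\rho_g^*X_v\xi$ and $X_v\rho_g^*\xi$. Hence
\begin{align*}
\{\lambda_g^*a,\lambda_g^*\tau\}_g
&=B_Y(\lambda_g^*a,\lambda_g^*\tau)-\lambda_g^*B_Y(a,\tau)\ ,\\
\{\rho_g^*a,\rho_g^*\tau\}_g
&=\rho_g^*B_X(a,\tau)-B_X(\rho_g^*a,\rho_g^*\tau)\ .
\end{align*}
These are the left hand sides of (\ref{cov}) for $\gamma_0$, since
$\lambda_g^*$ preserves $B_X$ and $\rho_g^*$ preserves $B_Y$.

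Now subtract the axioms for $\gamma_0$ from those for $\gamma$.
Condition (\ref{pre}) says that $\gamma-\gamma_0$ is a derivation in $a$
and $C^\infty(G)$-linear in $\tau$, i.e.\ that it equals
$S(\extd a,\tau)$ for a unique tensor field $S$. Then (\ref{compat})
says that $S$ is symmetric, and (\ref{cov}) says that $S$ is invariant
under left and right translations. As $G$ is connected, bi-invariant
tensor fields correspond to $\cg$-invariant tensors at the identity.
\end{proof}

To match this with \cite{BM}, let $\tilde\tau:G\to\cg^*$ be the left
trivialisation of $\tau$. Expanding $\tau$ in left invariant forms and
using (\ref{pre}) gives
\begin{equation}\label{triv}
\widetilde{\gamma_0(a,\tau)}
=\{a,\tilde\tau\}+r_-^{ij}(X_ia)\,\ad^*_{v_j}\tilde\tau\ .
\end{equation}
So $\gamma_0$ is the canonical preconnection of \cite[Theorem~4.18]{BM},
and $S$ is the map called $\hat\Xi$ there.

\subsection{Curvature and the super Jacobi identities}

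Let $\nu=[[r_-,r_-]]=\nu^{ijk}v_i\tens v_j\tens v_k$. We need the
standard identity
\begin{equation}\label{nu}
\nu=-[r_{+13},r_{+23}]\ .
\end{equation}
To check it, write $p=r_+$, $q=r_-$ and expand
\[
0=[[r,r]]=\nu+[p_{13},p_{23}]+[p_{12},r_{13}+r_{23}]
-[p_{13},q_{12}+q_{32}]-[p_{23},q_{12}+q_{13}]\ .
\]
Each of the last three terms vanishes by invariance of $p$.

\begin{propos}\label{jacobi}
For the bracket (\ref{bracket}) and homogeneous forms of any degrees,
\[
J(\xi,\eta,\zeta)=\nu^{ijk}\big(X_i\xi\wedge X_j\eta\wedge X_k\zeta
-Y_i\xi\wedge Y_j\eta\wedge Y_k\zeta\big)\ .
\]
\end{propos}

\begin{proof}
Let $P=r_-^{ij}(X_i\tens X_j-Y_i\tens Y_j)$, let
$w=\xi\tens\eta\tens\zeta$, with tensor products over $\C$, and let
$\mu$ be the wedge product of three forms. By the Leibniz rule,
\begin{align*}
\{\xi,\{\eta,\zeta\}\}&=\mu\,(P_{12}+P_{13})P_{23}\,w\ ,\\
\{\{\xi,\eta\},\zeta\}&=\mu\,(P_{13}+P_{23})P_{12}\,w\ ,\\
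(-1)^{|\xi||\eta|}\{\eta,\{\xi,\zeta\}\}
&=\mu\,(P_{21}+P_{23})P_{13}\,w\ .
\end{align*}
Since $P_{21}=-P_{12}$, we get $J(\xi,\eta,\zeta)=\mu\,[[P,P]]\,w$. As
$X$ and $-Y$ are commuting representations, $[[P,P]]$ is the sum of the
images of $\nu$ under $X^{\tens3}$ and $(-Y)^{\tens3}$.
\end{proof}

For $\phi\in\cg^*$ we write $\phi^+=(\phi\tens\id)(r_+)\in\cg$. Suppose
that $\tau$ is left invariant and that $\extd a,\extd b,\tau$ have the
values $\phi,\psi,\chi\in\cg^*$ at the identity $e$; these values can be
chosen freely. Then $Y_k\tau=0$, so by Proposition~\ref{jacobi} and
(\ref{nu}) the curvature $R_0$ of $\gamma_0$ obeys
\begin{equation}\label{curv}
(R_0(a,b)\tau)(e)=-\ad^*_{[\phi^+,\psi^+]}\chi\ .
\end{equation}

\begin{theorem}\label{canonical}
On any quasitriangular Poisson-Lie group, (\ref{triv}) defines a
compatible bicovariant preconnection. If $\cg$ is triangular then it is
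flat and $J_1=J_2=J_3=0$. Conversely, if it is flat and $\cg$ is
semisimple then $\cg$ is triangular.
\end{theorem}

\begin{proof}
The first statement is in Proposition~\ref{affine}. If $r_+=0$ then
$\nu=0$, so $J=0$ by Proposition~\ref{jacobi}. For the converse,
$\ca=\{\phi^+:\phi\in\cg^*\}$ is an ideal because $r_+$ is invariant. If
$R_0=0$ then $[\ca,\ca]$ is central by (\ref{curv}), so $\ca$ is
solvable. For semisimple $\cg$ this gives $\ca=0$, i.e.\ $r_+=0$.
\end{proof}

\section{Application to simple Lie algebras}

Now let $\cg$ be simple. An invariant nondegenerate form identifies
$\cg^*$ with $\cg$. The maps $S$ of Proposition~\ref{affine} then become
the commutative members of the space $\mathcal P$ of {\em invariant
products}, meaning bilinear maps $*:\cg\times\cg\to\cg$ with
\[
[v,x*y]=[v,x]*y+x*[v,y]\ .
\]

\subsection{Invariant products and the highest root}

Fix a Cartan subalgebra $\ch$, a choice of simple roots and root vectors
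$e_\alpha$. Let $\cn_+$ be the span of the positive root vectors and
$\theta$ the highest root. Besides the root space decomposition and the
axioms of a root system, we use only the following textbook facts
\cite[\S\S10, 14, 20]{Hum}. For $\alpha$ positive, $\theta+\alpha$ is
not a root and $(\theta,\alpha)\ge0$. The lowest weight vector
$e_{-\theta}$ generates $\cg$ under $\ad\,\cn_+$. The Dynkin diagram is
connected and determines $\cg$ up to isomorphism.

Let $m$ be the number of simple roots that are not orthogonal to
$\theta$.

\begin{lemma}\label{bound}
$\dim\mathcal P\le m$.
\end{lemma}

\begin{proof}
To an invariant product we assign $h=e_\theta*e_{-\theta}$. This has
weight zero, so it lies in $\ch$. Let $\alpha$ be a simple root
orthogonal to $\theta$. Then $\alpha+\theta$ is neither a root nor zero,
and the same holds for $\alpha-\theta$, its image under the reflection
in $\theta$. So $e_\alpha$ commutes with $e_\theta$ and $e_{-\theta}$,
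hence with $h$, which means $\alpha(h)=0$. These conditions confine $h$
to a fixed $m$-dimensional subspace of $\ch$.

It remains to see that $h=0$ forces the product to vanish. The subspace
$\{y:e_\theta*y=0\}$ is stable under $\ad\,\cn_+$, because
$[\cn_+,e_\theta]=0$. If $h=0$ it contains $e_{-\theta}$, so it is all
of $\cg$. Then the ideal $\{x:x*\cg=0\}$ contains $e_\theta$, so it too
is all of $\cg$.
\end{proof}

\begin{lemma}\label{cycle}
If $m\ge2$ then $\cg\cong sl_n$ with $n>2$, and $m=2$.
\end{lemma}

\begin{proof}
Take two simple roots not orthogonal to $\theta$ and join them by a path
$\beta_1,\dots,\beta_k$ of distinct nodes of the Dynkin diagram, so
$k\ge2$. Put $\beta_0=-\theta$ and $u_i=\beta_i/|\beta_i|$. Then
$(u_i,u_j)\le0$ for $i\ne j$. For the $k+1$ pairs of neighbours in the
cyclic order $0,1,\dots,k$ we have $(u_i,u_j)\le-\frac12$, since
$4(u_i,u_j)^2$ is a product of two nonzero Cartan integers. Therefore
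\[
0\le|u_0+\dots+u_k|^2=k+1+2\sum_{i<j}(u_i,u_j)\le0\ .
\]
So $u_0+\dots+u_k=0$, neighbours have inner product exactly $-\frac12$,
and all other pairs are orthogonal. A simple root outside the path has
inner product $\le0$ with each $u_i$, and is thus orthogonal to them
all, as their sum is zero. By connectedness there is no such root. Hence
the diagram is a chain of $k$ nodes with single bonds, which is that of
$sl_{k+1}$, and only $\beta_1,\beta_k$ fail to be orthogonal to
$\theta$.
\end{proof}

\begin{theorem}\label{moduli}
Let $G$ be a quasitriangular Poisson-Lie group with $\cg$ simple. Then
$\gamma_0$ is its only compatible bicovariant preconnection, unless
$\cg\cong sl_n$ with $n>2$. In that case the moduli space is the line of
$\gamma_S$ given by $S(x,y)=c\,x\circ y$, $c\in\C$, where
\[
x\circ y=\tfrac12(xy+yx)-\tfrac1n\tr(xy)1
\]
and $\cg^*$ is identified with $\cg$ by the trace form. Equivalently,
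$S$ is a multiple of the split cubic Casimir.
\end{theorem}

\begin{proof}
By Proposition~\ref{affine} we have to find the commutative invariant
products. They form a proper subspace of $\mathcal P$, because the Lie
bracket is invariant and not commutative. By Lemma~\ref{bound} this
subspace has dimension at most $m-1$. By Lemma~\ref{cycle} it is
therefore zero unless $\cg\cong sl_n$, $n>2$, when it has dimension at
most one.

On $sl_n$ the product $\circ$ is commutative and invariant. The
associated trilinear form
\[
\tr((x\circ y)z)=\tfrac12\tr(xyz+yxz)
\]
is the polarisation of $\tr(x^3)$, which is the split cubic Casimir. It
is nonzero for $n>2$, as one sees from $x={\rm diag}(1,1,-2,0,\dots,0)$.
\end{proof}

If $r$ is real and one prefers real valued functions, then Section~2
applies unchanged to the real Lie algebra. Symmetry and invariance of
$S$ are linear conditions, so the real moduli space has the same
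dimension as the complex one.

\subsection{Example: curvature along the $sl_n$ family}

We end by deciding which of these preconnections are flat. Write
$S_\eta=S(\eta,\ )$ and $\nabla_a=\gamma_0(a,\ )$. As $S$ is
bi-invariant, $X_i$ and $Y_i$ are derivations of the product $S$ on
1-forms. So is $\nabla_a$, being a combination of them with functions as
coefficients. Thus
$[\nabla_a,S_{\extd b}]=S_{\gamma_0(a,\extd b)}$. When we expand the
curvature of $\gamma_S(a,\ )=\nabla_a+S_{\extd a}$, the terms linear in
$S$ therefore cancel by (\ref{compat}), leaving
\begin{equation}\label{curvS}
R_S(a,b)=R_0(a,b)+[S_{\extd a},S_{\extd b}]\ .
\end{equation}
This corresponds to \cite[Proposition~4.16]{BM}.

\begin{cor}\label{flat}
For $\cg$ simple and quasitriangular, a flat compatible bicovariant
preconnection exists if and only if $\cg$ is triangular, and then
$\gamma_0$ is the only one.
\end{cor}

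\begin{proof}
By Theorems~\ref{canonical} and~\ref{moduli} we need only show that
$\gamma_S$ is curved for $\cg=sl_n$, $n>2$, and $c\ne0$. For traceless
diagonal matrices $x,y,z$ we have
\[
x\circ(y\circ z)=xyz-\tfrac1n\tr(yz)x-\tfrac1n\tr(xyz)1\ ,
\]
and hence
\[
[S_x,S_y]z=\frac{c^2}{n}\big(\tr(xz)y-\tr(yz)x\big)\ .
\]
For $x=z={\rm diag}(1,-1,0,\dots,0)$ and
$y={\rm diag}(1,1,-2,0,\dots,0)$ this equals $2c^2y/n\ne0$. On the other
hand $x\mapsto x^+$ is a scalar by Schur's lemma, so $[x^+,y^+]=0$.
Taking $\phi,\psi,\chi$ in (\ref{curv}) to be $x,y,z$, we see from
(\ref{curvS}) that $R_S$ is nonzero at the identity.
\end{proof}

\end{document}
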